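# Up the Time Hierarchy: Minimizing the Memory of Winning Strategies in Muller Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether a given Muller game can be won with $k$ memory states, for $k$ in binary, is NEXPTIME-complete. This holds already for explicit Muller games, whose winner can be determined in polynomial time. For Streett games with $n$ vertices, it is NEXPTIME-hard to approximate the optimal memory within a factor of $2^{n^{1-\varepsilon}}$. For Emerson-Lei games, it is NEXPTIME-hard to tell whether $2^{n^{\varepsilon}}$ states suffice or $2^{n^{1-\varepsilon}}$ states are necessary. Finally, we refute a conjecture of Neider, Rabinovich, and Zimmermann: there are Muller games that are won with constant memory, while bounding the opponent's scores by 2 requires exponential memory.

## 1 Introduction

A winning strategy in a Muller game is a controller for a reactive system, and its memory determines how many states the controller has. Latest appearance records provide factorially many states, which always suffice [10]. Dziembowski, Jurdziński, and Walukiewicz determined from the Zielonka tree how much memory a winning condition requires in its worst arena [5]. A particular game may need far less. This motivates memory reduction procedures [11], as well as the antichain-based memory of Neider, Rabinovich, and Zimmermann [16], which is designed to profit from a simple arena and from a simple winning condition alike. In this work, we ask how close such methods can come to the optimal memory of the game at hand.

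The complexity of merely solving a game is well understood. The problem is PSPACE-complete for Emerson-Lei conditions [13] and coNP-complete for Streett conditions [7]. For explicit Muller games, where the winning sets of vertices are listed, Horn gave a polynomial-time algorithm [12] (see [14] for a corrected proof).

Less is known about small strategies. The closest work is due to Ehlers [6], who measures an arena-based strategy by its reachable pairs of position and memory state. He showed that minimizing this size is NP-complete, and NP-hard to approximate within any constant factor. For Streett and Muller games, he takes the size bound to be encoded in unary. This excludes the strategies of exponential size for which memory reduction matters most, and to our knowledge the complexity for binary bounds has remained open. A different problem, the memory that an $\omega$-regular objective requires over all arenas, is in NP [4].

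Our main result is that computing the optimal memory of a given game is NEXPTIME-complete, even for explicit Muller games. So there is a class of games that is solvable in polynomial time and for which memory minimization is provably not even in NP.

For Streett and Emerson-Lei games, we show that approximation is just as hard. Latest appearance records are within a factor of $2^{O(n\log n)}$ of the optimum. Unless EXPTIME = NEXPTIME, no exponential-time algorithm guarantees a factor of $2^{n^{1-\varepsilon}}$. This barrier applies to every procedure that builds an exponentially large memory structure and then reduces it in polynomial time.

The memory of [16] rests on McNaughton's scores [15] and on the theorem of Fearnley and Zimmermann that the winner can keep her opponent's scores below 3 [8]. It is conjectured in [16] that a smallest winning strategy can always be found among the strategies with the best possible bound on the scores. We refute this with an exponential gap. Tradeoffs of this kind were known for parity games with costs [18].

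Two constructions underlie the hardness results. Inserting one game into another multiplies their memory requirements, which lets us impose a separate memory bound on every vertex. An *audit* then uses vertices at which no memory is available to check a play against exponentially many possibilities, although only polynomially many sets are winning.

## 2 Definitions

An *arena* $\mathcal A=(V,V_0,V_1,E)$ is a finite directed graph without dead ends whose vertices are divided between Player 0 (she) and Player 1 (he). A *play* $\rho$ is an infinite path, and $\mathrm{Inf}(\rho)$ is the set of vertices it visits infinitely often. A *loop* is the vertex set of a closed walk of positive length.

In a *Muller game* $\mathcal G=(\mathcal A,\mathcal F_0)$, Player 0 wins $\rho$ if $\mathrm{Inf}(\rho)\in\mathcal F_0$. We write $V(\mathcal G)$ for its vertex set and $\mathcal F_1$ for the set of loops outside $\mathcal F_0$. Members of $\mathcal F_0$ that are not loops play no role. We use three representations of $\mathcal F_0$.

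- In an *explicit* game, $\mathcal F_0$ is given as a list of sets.
- In a *Streett* game, it is given by pairs $(Q,P)$ of vertex sets. A set $F$ is in $\mathcal F_0$ if for every pair, $F\cap Q\neq\emptyset$ implies $F\cap P\ne\emptyset$.
- In an *Emerson-Lei* game, it is given by a Boolean formula over the atoms "$v\in F$".

A *finite-state strategy* for Player 0 consists of a finite set $M$ of states and three functions: $\mathrm{Init}\colon V\to M$, $\mathrm{Upd}\colon M\times V\to M$, and $\mathrm{Nxt}\colon V_0\times M\to V$. A play from $v$ starts in state $\mathrm{Init}(v)$, and entering $v'$ changes the state from $m$ to $\mathrm{Upd}(m,v')$. At $u\in V_0$ in state $m$, Player 0 moves to the successor $\mathrm{Nxt}(u,m)$. The *size* of the strategy is $|M|$. It is *winning from* $v$ if she wins every consistent play from $v$.

We write $\mathrm{mem}(\mathcal G,v)$ for the least size of such a strategy, and $\infty$ if there is none. If Player 0 wins from $v$ and $|V|=n$, then $\mathrm{mem}(\mathcal G,v)\le 2^{O(n\log n)}$ [10]. The *memory problem* asks, given $\mathcal G$, $v$, and $k$ in binary, whether $\mathrm{mem}(\mathcal G,v)\le k$. Hardness refers to polynomial-time many-one reductions.

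## 3 Inserting Games into Games

In this section, we develop the tools for counting memory states. It is convenient to count them at each vertex separately.

**Definition 1.** A *strategy graph* for $\mathcal G$ is a finite non-empty directed graph $S$ whose nodes are labeled by vertices, such that:

- every edge of $S$ projects to an edge of the arena;
- a node labeled by $v\in V_0$ has exactly one successor;
- a node labeled by $v\in V_1$ has exactly one successor labeled $v'$ for each $(v,v')\in E$.

It is *winning* if Player 0 wins the label sequence of every infinite path. A *$v$-node* is a node labeled $v$. We write $|S|$ for the number of nodes, $|S|_v$ for the number of $v$-nodes, and $\mu(\mathcal G,v)$ for the minimum of $|S|_v$ over all winning strategy graphs.

A *bottom component* of a graph is a strongly connected component that no edge leaves.

**Remark 1.**

1. A winning strategy of size $k$ from any vertex yields a winning strategy graph with $|S|_v\le k$ for all $v$. Take the reachable pairs of vertex and state.
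2. A winning strategy graph $S$ with a $v$-node yields $\mathrm{mem}(\mathcal G,v)\le|S|$. Take the nodes as states.
3. In a winning strategy graph, the label set of every closed walk is in $\mathcal F_0$. Every bottom component is again a winning strategy graph.

The first item also holds if memory updates may read edges rather than vertices. All our results therefore hold in that model as well.

Let $Z\subseteq V(\mathcal G)$. For every $v\in Z$, let $\mathcal H_v$ be a game on fresh vertices. It has an *entry* vertex, and a *gate* $g_v$ that belongs to Player 1 and satisfies $\mu(\mathcal H_v,g_v)\ge1$. We form a new arena by redirecting all edges into $v$ to the entry of $\mathcal H_v$ and adding the edge $(g_v,v)$. Thus, before $v$ is reached, Player 1 may stay in $\mathcal H_v$ for as long as he likes.

A loop $F$ of the new arena either lies within some $\mathcal H_v$ or meets $V(\mathcal G)$. Call it *admissible* if, in the first case, it is winning in $\mathcal H_v$, and in the second case, $F\cap V(\mathcal G)$ is winning in $\mathcal G$. A game on the new arena is an *insertion* if all its winning loops are admissible. It is the *full insertion* if its winning loops are exactly the admissible ones.

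**Lemma 1.** *Let $S'$ be a winning strategy graph for an insertion. Then there is a winning strategy graph $S$ for $\mathcal G$, consisting of nodes of $S'$, such that*
$$|S'|_w\ \ge\ |S|_v\cdot\mu(\mathcal H_v,w)\qquad\text{for all } v\in Z \text{ and } w\in V(\mathcal H_v).$$

*Proof.* Let $S'_v$ be the subgraph induced by the nodes with labels in $\mathcal H_v$. Each bottom component $B$ of $S'_v$ is a winning strategy graph for $\mathcal H_v$, so it contains a $g_v$-node. Fix one, and let $\xi_B$ be its successor labeled $v$.

The nodes of $S$ are the nodes $\xi_B$ and the nodes of $S'$ with labels in $V(\mathcal G)\setminus Z$. If an edge of $S'$ leads from one of these into $S'_v$, redirect it to $\xi_B$ for some $B$ that is reachable from its target within $S'_v$. Keep their other edges. This gives a strategy graph for $\mathcal G$.

Every infinite path of $S$ becomes a path of $S'$ when finite stretches through the graphs $S'_v$ are filled in. Since winning loops are admissible, $S$ is winning. Finally, $S'_v$ has at least $|S|_v$ bottom components. They are disjoint, and each has at least $\mu(\mathcal H_v,w)$ many $w$-nodes. ∎

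Our first application inserts games that force Player 0 to count. The *counter* $\mathcal C_T$, for $T\geq 1$, has vertices $f_0,\dots,f_T$ of Player 1. Player 0 owns $c_j,a_j,b_j$ for $1\le j\le T$, and $e_0,\dots,e_{2T}$. The edges are
$$f_{j-1}\to c_j,\qquad c_j\to a_j\to f_j,\qquad c_j\to b_j\to f_j\qquad(1\le j\le T),$$
the edges $f_j\to f_0$ for $0\le j\le T$, and the *tour*
$$e_0\to a_1\to e_1\to b_1\to e_2\to a_2\to\cdots\to b_T\to e_{2T}\to f_0 .$$
The winning sets are $K_j=\{f_0\}\cup\{c_i,a_i,b_i,f_i\mid 1\le i\le j\}$ for $0\le j\le T$. The entry is $e_0$ and the gate is $f_T$. The following argument is in the spirit of the lower bounds in [5].

**Lemma 2.** *We have $\mu(\mathcal C_T,f_T)\ge 1$ and $\mu(\mathcal C_T,f_0)\ge2^T$.*

*Proof.* Let $B$ be a bottom component of a winning strategy graph. Its label set is winning and closed under the moves of Player 1, so it is $K_T$. This proves the first claim.

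Let $B_j$ be the subgraph of $B$ induced by the labels in $K_j$. It has no dead ends, and by the same reasoning each of its bottom components $X$ has label set $K_j$. We show by induction that $X$ has at least $2^j$ many $f_0$-nodes. This is clear for $j=0$.

For $j>0$, the component $X$ contains a bottom component $Y$ of $B_{j-1}$. Suppose it contains no other. Start at an $f_{j-1}$-node of $Y$, and move through $c_j$, one of $a_j$ and $b_j$, and $f_j$ to an $f_0$-node. From there, $Y$ and hence the starting node can be reached within $B_{j-1}$. This closed walk visits $c_j$ but only one of $a_j$ and $b_j$, so it is losing, a contradiction. Hence, $X$ contains two bottom components of $B_{j-1}$. ∎

Counters turn a single bound on the memory into one bound per vertex. Let $\mathcal G$ be explicit, and let numbers $T_v\ge1$ be given for $v\in Z$. Define $\mathcal G^+$ by inserting a copy of $\mathcal C_{T_v}$ at each $v\in Z$. Its winning sets are those of the counters and, for each $F\in\mathcal F_0$, the union of $F$ with all vertices of the counters inserted at $F\cap Z$. This is an explicit game of size polynomial in the size of $\mathcal G$ and the $T_v$.

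**Lemma 3.** *Let $u\in V(\mathcal G)$.*

1. *If $\mathrm{mem}(\mathcal G^+,u)\le k$, then $\mathcal G$ has a winning strategy graph $S$ with $|S|_v\cdot 2^{T_v}\le k$ for all $v\in Z$.*
2. *If $\mathcal G$ has a winning strategy graph $S$ with a $u$-node, then $\mathrm{mem}(\mathcal G^+,u)\le|S|+\max_{v\in Z}|S|_v\cdot2^{T_v}$.*

*Proof.* The first statement follows from Remark 1 and Lemmas 1 and 2.

For the second, the states are the nodes of $S$ and a pool of $\max_v|S|_v2^{T_v}$ further states shared by all counters. Inside the counter at $v$, a pool state encodes a pair $(\xi,\beta)$ of a $v$-node $\xi$ and a vector $\beta\in\{0,1\}^{T_v}$.

On $V(\mathcal G)$, Player 0 follows $S$. When the play enters the counter at $v$, her state becomes the $v$-node $\xi$ that $S$ would enter. She keeps this state while following the tour, and switches to $(\xi,0\cdots0)$ on reaching $f_0$. In a pool state she avoids the tour, chooses $a_j$ or $b_j$ according to $\beta_j$, and flips $\beta_j$ on entering $f_j$. On entering $v$, she returns to state $\xi$. Each update depends only on the old state and the new vertex.

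Suppose a play stays in a counter forever, and let $j$ be maximal such that $f_j$ is visited infinitely often. Each visit to $f_j$ is preceded by a passage through all lower levels, and at each level she alternates. So the infinity set is $K_j$.

Every other play projects to a path of $S$. Each passage through a counter visits all of its vertices, because it starts with the tour and ends at $f_{T_v}$. So this play is winning, too. ∎

## 4 Minimizing Memory in Explicit Muller Games

In this section, we prove our main result.

**Theorem 1.** *The memory problem is NEXPTIME-complete for explicit Muller games. It remains hard if Player 0 is known to win from the given vertex.*

Hardness carries over to every representation into which lists can be translated in polynomial time, such as win-set and colored Muller conditions [13]. As NP ≠ NEXPTIME by the nondeterministic time hierarchy theorem, none of these problems is in NP.

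The proof is split into several lemmas. We start with the upper bound.

**Lemma 4.** *The memory problem is in NEXPTIME for explicit, Streett, and Emerson-Lei games.*

*Proof.* It suffices to guess a strategy whose size is at most $k$ and at most $2^{O(n\log n)}$. Build its graph of reachable pairs of vertex and state. For each $F\notin\mathcal F_0$, restrict this graph to the labels in $F$, and check that no strongly connected component containing an edge has label set $F$. ∎

For the lower bound, we reduce from a covering problem. A *claim graph* over $\ell$ Boolean variables is a directed acyclic graph $C$ whose vertices, called *claims*, are labeled by literals. A *certificate* is a path from a source to a sink. It *covers* an assignment that satisfies all its labels. We require every assignment to be covered, and write $\tau(C)\le 2^\ell$ for the least number of certificates that together cover all assignments.

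**Example 1.** Let $C$ consist of two isolated claims labeled $x_1$ and $x_2$, and an edge from a claim labeled $\neg x_1$ to one labeled $\neg x_2$. All three certificates are needed, so $\tau(C)=3$.

We use the PCP theorem for NEXPTIME [2, 3] (see [1, Chapter 11]) in the following form. Every language in NEXPTIME has a polynomial-time verifier that uses polynomially many random bits to read a constant number of bits of a proof, non-adaptively. For an input in the language, some proof is accepted with probability 1. For any other input, every proof is accepted with probability at most $1/2$.

The next lemma adapts the conflict graph of Feige et al. [9]. Its gap is needed only in Section 5.

**Lemma 5.** *There is a constant $\gamma>0$ such that, given a claim graph $C$ and $\kappa\geq 1$ in binary, it is NEXPTIME-hard to distinguish $\tau(C)\le\kappa$ from $\tau(C)\ge(1+\gamma)\kappa$.*

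*Proof.* Fix a verifier with $\nu\geq 1$ queries for a NEXPTIME-complete language, and fix an input. Let the verifier use $m$ random bits, where we may assume that $m$ is at least the input length. Put $R=2^m$.

An *element* is a triple $(i,\alpha,w)$ with $i\in\{1,2\}$, answers $\alpha\in\{0,1\}^\nu$, and a random string $w\in\{0,1\}^m$. The *conflicts* are the sets

- $\{(i,\alpha,w)\}$, if the verifier rejects $\alpha$ on $w$;
- $\{(i,\alpha,w),(i,\alpha',w)\}$, if $\alpha\ne\alpha'$;
- $\{(1,\alpha,w),(2,\alpha',w')\}$, if $\alpha$ and $\alpha'$ give different values to a proof position queried on both $w$ and $w'$.

If the input is in the language, a correct proof yields $2R$ elements that include no conflict.

Otherwise, consider any set of elements that includes no conflict. It has at most one element for each pair $(i,w)$. Let $W_i$ be the set of strings that occur with $i$. For $w\in W_1\cap W_2$, the two answer vectors coincide, and the answers for all such $w$ are mutually consistent. They extend to a proof that is accepted on $W_1\cap W_2$. Thus $|W_1\cap W_2|\le R/2$, and the set has at most $3R/2$ elements.

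Let $\eta$ be the least size of a set of elements that meets all conflicts. By taking complements, $\eta\le(2^{\nu+1}-2)R$ in the first case, and $\eta\ge(2^{\nu+1}-\frac32)R$ in the second.

For each pair $(i,\alpha)$, introduce a flag variable and a register of $m$ variables. An assignment *describes* the set of those $(i,\alpha,w)$ for which the flag of $(i,\alpha)$ is set and its register holds $w$. Every conflict is described by some assignment. A polynomial-size circuit decides whether the described set is a conflict. Adding variables for its gates gives a CNF formula $\Phi$ such that an assignment describes a conflict if and only if it extends to a model of $\Phi$. The number $L$ of clauses is polynomial, so $L\le R/4$ for all but finitely many inputs.

The graph $C$ has two kinds of components.

- For each clause, there is a path labeled by the negations of its literals.
- For each pair $(i,\alpha)$, there is a claim labeled by its flag, followed by $m$ layers of two claims. The $j$-th layer carries the two literals of the $j$-th register variable, and consecutive layers are fully connected.

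The certificates of the second kind correspond to the elements. An assignment that violates $\Phi$ is covered by a clause certificate. A model of $\Phi$ is covered exactly by the elements of the conflict it describes. Hence $\eta\le\tau(C)\le\eta+L$. The claim follows with $\kappa=(2^{\nu+1}-2)R+L$ and $\gamma=2^{-\nu-3}$. ∎

The *ring* of $C$ is the following arena. Player 1 owns vertices $y_1,\dots,y_\ell$. Player 0 owns the $2\ell$ literals, a vertex $h$, and the claims. From $y_i$, there are edges to both literals of the $i$-th variable. These lead to $y_{i+1}$, or to $h$ if $i=\ell$. From $h$ there are edges to the sources of $C$. The edges of $C$ are kept, and its sinks lead to $y_1$.

So, in each round, Player 1 picks an assignment and Player 0 picks a certificate. An optimal cover gives a strategy graph $S_C$ for the ring: Player 0 stores the assignment while it is being chosen, and from $h$ on she stores only a certificate of the cover that covers it. This graph has one $y_1$-node, at most $\tau(C)$ many $h$-nodes, and at most $2^\ell$ nodes per vertex.

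We want a winning condition that punishes false claims. The obstacle is that the ring has exponentially many loops. We therefore append an *audit* to each round. It revisits all claims and literals except for one claim and one literal, which Player 1 selects. Visiting whole blocks of vertices to reduce the number of infinity sets is an idea from Hunter and Dawar [13]. In an explicit game, every vertex counts, and the new edges give Player 0 many ways to cheat. The memory bounds will rule these out.

Enumerate the claims as $u_1,\dots,u_r$, where $r\ge2$, and the literals as $u_{r+1},\dots,u_N$. Choose the order so that, apart from the edges into $y_1$, the ring only leads from $u_i$ to vertices $u_j$ with $j<i$. Let $U=\{u_1,\dots,u_N\}$. We call $\{1,\dots,r\}$ and $\{r+1,\dots,N\}$ the two *segments*.

The game $\mathcal G_C$ extends the ring by

- vertices $p_i$ of Player 1, for $1\le i\le N$;
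- vertices $p'_i$ of Player 0, for $i\notin\{r,N\}$;
- vertices $q_i$ of Player 0, for $i\notin\{1,r+1\}$.

These vertices and $y_1$ are the *checkpoints*. When they occur as targets, $q_{r+1}$ stands for $p_{r+1}$, and $q_{N+1}$ stands for $y_1$. The sinks of $C$ now lead to $p_1$ instead of $y_1$, and we add the edges
$$\begin{aligned}
&p_i\to q_{i+1} &&\text{for all } i,\\
&p_i\to p'_i\to u_i\to p_{i+1} &&\text{for } i\notin\{r,N\},\\
&q_i\to u_i\to q_{i+1} &&\text{for } i\notin\{1,r+1\}.
\end{aligned}$$
Player 1 *skips* $i$ if he moves from $p_i$ to $q_{i+1}$, and *passes* if he moves to $p_i'$. In the intended plays, Player 0 follows the displayed paths. Then Player 1 skips exactly one index per segment, and the audit visits all other vertices of $U$.

For indices $i\le j$ in a segment $I$, let
$$M(i,j)=\{p_a\mid a\in I,\ a\le j\}\cup\{p'_a\mid a\in I,\ a<j\}\cup\{q_a\mid a\in I,\ a>i\}.$$
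The list $\mathcal F_0$ consists of the sets
$$\{y_1,\dots,y_\ell,h\}\ \cup\ M(i,j)\ \cup\ M(i',j')\ \cup\ (U\setminus O) \tag{1}$$
with $i\le j$ in the first segment, $i'\le j'$ in the second, and $O\subseteq\{u_j,u_{j'}\}$. There is one exception: we omit the set if
$$i=j,\qquad\text{the claim } u_j \text{ is labeled by the literal } u_{j'},\qquad\text{and}\qquad O=\{u_{j'}\}. \tag{2}$$
A set of the form (1) determines $i,j,i',j'$, and $O$. The list has $O(N^4)$ entries.

**Lemma 6.** *The game $\mathcal G_C$ has a winning strategy graph with at most $\tau(C)$ many $h$-nodes, one node per checkpoint, and at most $2^\ell+2$ nodes per vertex.*

*Proof.* Extend $S_C$ by the intended audit. This takes one node per new checkpoint and at most two more nodes for each $u_a$.

Consider an infinite path. Let $i$ and $j$ be the least and the greatest index of the first segment that are skipped infinitely often. Define $i'$ and $j'$ likewise for the second segment. Then the infinity set has the form (1).

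Suppose that $i=j$ and that $u_j$ is visited infinitely often. From some point on, the audit always skips $j$. So $u_j$ lies on the chosen certificate in infinitely many rounds. In each of these rounds, Player 1 has visited the literal labeling $u_j$. Hence (2) does not hold. ∎

The converse is the heart of the proof. Without memory at the checkpoints, Player 0 cannot deviate from the audit.

**Lemma 7.** *If a winning strategy graph $S$ for $\mathcal G_C$ has at most one node per checkpoint, then $|S|_h\ge\tau(C)$.*

*Proof.* Fix an assignment $x$, and let Player 1 always follow $x$ at $y_1,\dots,y_\ell$. The vertices that are not checkpoints induce an acyclic graph. So each checkpoint $v$ that occurs in $S$ and is not one of the $p_i$ determines the next checkpoint $\mathrm{next}(v)$ on the path from its unique node. This does not depend on the choices at the $p_i$.

Now fix in addition one choice at each $p_i$. Every winning set contains $y_1$, and there is only one $y_1$-node. Hence, the path from this node runs through a simple cycle of $S$. The cycle visits each checkpoint at most once, and its label set is in $\mathcal F_0$. We apply this to three kinds of choices.

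*Step 1: $\mathrm{next}(y_1)=p_1$, and $\mathrm{next}(q_i)=q_{i+1}$ for $i\notin\{1,r+1\}$.*

Give $p_i$, $p'_i$, and $q_i$ the level $i$, and give $y_1$ the level $N+1$. By the choice of the enumeration, the level increases by at most one from a checkpoint to the next.

Let Player 1 skip everywhere. Then the cycle contains no $p'_i$. By (1), its checkpoints are exactly $p_1,q_2,\dots,q_{N+1}$, one for each level. On its way from $p_1$ to $y_1$, the cycle must visit all levels, and it visits each of them only once. So it visits them in increasing order, and no checkpoint is left for the way from $y_1$ to $p_1$.

*Step 2: $\mathrm{next}(p'_i)=p_{i+1}$ for $i\notin\{r,N\}$.*

We use induction on $i$. Let $i_0$ be the first index in the segment of $i$. Let Player 1 pass at $p_{i_0},\dots,p_i$ and skip everywhere else. By Step 1 and the induction hypothesis, the cycle contains $p'_i$. By (1), it then contains $p_{i+1}$.

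Consider the checkpoint preceding $p_{i+1}$. By Step 1, it is neither $y_1$ nor one of the $q_a$. It is not one of the $p_a$, since their successors are checkpoints other than $p_{i+1}$. By the induction hypothesis, it is not $p'_a$ with $i_0\le a<i$. The only remaining checkpoint on the cycle is $p'_i$.

*Step 3: the claims are true.*

Apart from checkpoints, $u_i$ is the only predecessor of $q_{i+1}$ and of $p_{i+1}$. By acyclicity and Steps 1 and 2, Player 0 therefore follows the intended audit. Furthermore, the path from $y_1$ to $p_1$ visits the literals of $x$, an $h$-node $\xi$, and a certificate $\pi$. This path does not depend on the choices at the $p_i$. Since $h$ and all claims belong to Player 0, the node $\xi$ determines $\pi$.

Suppose that $\pi$ contains a claim $u_j$ whose label $u_{j'}$ is false under $x$. Let Player 1 skip $j$ and $j'$, and pass wherever else he can. The cycle visits $u_j$ on $\pi$ and never visits $u_{j'}$. Its label set has the form (1) with $i=j$ and $O=\{u_{j'}\}$. This set is excluded by (2), a contradiction.

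So $\pi$ covers $x$. As $x$ was arbitrary, the certificates determined by $h$-nodes cover all assignments. ∎

It remains to enforce the bounds of Lemma 7 with counters.

*Proof of Theorem 1.* Membership is Lemma 4. For hardness, take $C$ and $\kappa$ from Lemma 5. Let $T$ be the least number with $2^T>|V(\mathcal G_C)|\cdot(2^\ell+2)$, and let $b=\lfloor\log_2\kappa\rfloor$. Form $\mathcal G_C^+$ by inserting $\mathcal C_T$ at $h$ and a copy of $\mathcal C_{T+b}$ at each checkpoint. Put
$$k=(\kappa+1)\cdot2^T-1 .$$
All of this is computable in polynomial time. By Lemmas 6 and 3, Player 0 wins from $y_1$.

If $\tau(C)\le\kappa$, the same lemmas give $\mathrm{mem}(\mathcal G^+_C,y_1)\le(2^T-1)+\kappa2^T=k$.

Conversely, let $\mathrm{mem}(\mathcal G_C^+,y_1)\le k$. By Lemma 3, $\mathcal G_C$ has a winning strategy graph with fewer than $\kappa+1$ many $h$-nodes and fewer than $(\kappa+1)/2^b\le2$ nodes per checkpoint. By Lemma 7, $\tau(C)\le\kappa$. ∎

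## 5 Approximating Memory in Streett and Emerson-Lei Games

With more succinct winning conditions, a single vertex can carry the whole difficulty. We can then amplify it by inserting a game into itself.

**Theorem 2.** *Let $0<\varepsilon<1/2$. The following problems are NEXPTIME-hard, even if Player 0 is known to win from $v$. Here, $n$ is the number of vertices.*

1. *Given a Streett game $\mathcal G$, a vertex $v$, and $k$ in binary, distinguish $\mathrm{mem}(\mathcal G,v)\le k$ from $\mathrm{mem}(\mathcal G,v)\ge2^{n^{1-\varepsilon}}\cdot k$.*
2. *Given an Emerson-Lei game $\mathcal G$ and a vertex $v$, distinguish $\mathrm{mem}(\mathcal G,v)\le2^{n^\varepsilon}$ from $\mathrm{mem}(\mathcal G,v)\ge2^{n^{1-\varepsilon}}$.*

By Lemma 4, the memory problem is thus NEXPTIME-complete for both classes. The proof also applies if size is measured by the number of reachable pairs of vertex and state.

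Let $\mathcal G$ be a game with distinct vertices $y\in V_1$ and $h$ that lie on every loop. Define $\mathcal G^1=\mathcal G$. Let $\mathcal G^{t+1}$ be the full insertion of $\mathcal G^t$ at the vertex $h$ of a fresh copy of $\mathcal G$. The outermost copy of $y$ in $\mathcal G^t$ serves as both entry and gate, and we denote it by $y$ again. It is a legal gate: by Lemma 1 and induction, every winning strategy graph for $\mathcal G^t$ has a $y$-node.

A loop of $\mathcal G^t$ is winning if and only if its intersection with the outermost copy it meets is winning in $\mathcal G$. If $\mathcal G$ is an Emerson-Lei game, this is expressed by a formula of polynomial size. If $\mathcal G$ is a Streett game, so is $\mathcal G^t$: in each pair $(Q,P)$ of each copy, add to $P$ the vertices of all copies further out.

**Lemma 8.** *For every winning strategy graph $S$ for $\mathcal G$ and every $t\geq 1$,*
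$$\mu(\mathcal G,h)^t\ \le\ \mathrm{mem}(\mathcal G^t,y)\ \le\ t\cdot|S|\cdot|S|_h^{\,t-1}.$$

*Proof.* By Lemma 1 and induction, every winning strategy graph for $\mathcal G^t$ has at least $\mu(\mathcal G,h)^t$ nodes at the innermost copy of $h$. This gives the lower bound.

For the upper bound, let $S^1=S$. Obtain $S^{t+1}$ from $S$ by adding a copy of $S^t$ for each $h$-node $\xi$. Redirect the edges into $\xi$ to a $y$-node of that copy, and connect all $y$-nodes of the copy to $\xi$. An infinite path either ends up in one copy of $S^t$ or projects to a path of $S$. So $S^{t+1}$ is winning. Its size is $|S|+|S|_h\cdot|S^t|$, and $|S|_h\ge1$ gives the bound. ∎

For Streett games, we use the ring of Section 4 without the audit. As in the hardness proof of Emerson and Jutla [7], there is one pair per literal. For a literal $z$, it is $(Q_z,\{z\})$, where $Q_z$ is the set of claims labeled $z$.

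**Lemma 9.** *In this Streett game, $S_C$ is winning and $\mu(\mathcal G,h)=\tau(C)$.*

*Proof.* In $S_C$, each claim is preceded by its literal in the same round. So $S_C$ is winning.

In any winning strategy graph, each $h$-node determines a certificate. If Player 1 plays the assignment $x$ forever, some $h$-node is visited infinitely often. By the Streett pairs, its certificate covers $x$. So there are at least $\tau(C)$ many $h$-nodes. ∎

For Emerson-Lei games, even the difference between one and two nodes is hard to detect. We reduce from succinct 3-colorability, which is NEXPTIME-complete [17]. The input is a circuit that describes the edges of a graph on $\{0,1\}^m$ without self-loops. The reduction implements the standard two-prover game for graph coloring.

**Lemma 10.** *From such a circuit, one can construct in polynomial time an Emerson-Lei game $\mathcal G$ with distinct vertices $y\in V_1$ and $h$ on every loop, such that $\mathcal G$ has a winning strategy graph and the following holds.*

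1. *If the graph is 3-colorable, there is a winning strategy graph with one $h$-node and at most $2^m$ nodes per vertex.*
2. *Otherwise, $\mu(\mathcal G,h)\ge2$.*

*Proof.* Using variables $w$ for the gates, construct a formula $\Phi(u,v,w)$ such that $(u,v)$ is an edge if and only if $\Phi(u,v,w)$ holds for some $w$. The arena is a cyclic sequence of choices starting at $y$. Each bit is chosen at a vertex with two successors. A round proceeds as follows:

- Player 1 picks the bits of $u$, and Player 0 picks one of the vertices $c_1,c_2,c_3$.
- The play passes through $h$.
- Player 1 picks the bits of $v$, and Player 0 picks one of the vertices $d_1,d_2,d_3$.
- Player 1 picks the bits of $w$, and the play returns to $y$.

A tuple is *fixed* in a loop $F$ if, for each of its bits, $F$ contains exactly one of the two successors. The loop $F$ is losing for Player 0 if and only if $u$ is fixed and one of the following holds:

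- (a) $F$ contains $c_i$ and $c_j$ for some $i\ne j$;
- (b) $v$ is fixed, $v=u$, and $F$ contains $c_i$ and $d_j$ for some $i\ne j$;
- (c) $v$ and $w$ are fixed, $\Phi(u,v,w)$ holds, and $F$ contains $c_i$ and $d_i$ for some $i$.

This is a Boolean formula of polynomial size.

Player 0 wins by always picking $c_1$, and picking $d_1$ if $v=u$ in the current round and $d_2$ otherwise. Given a 3-coloring $\chi$, she also wins by picking $c_{\chi(u)}$ and $d_{\chi(v)}$. For this, she only stores the tuple that is currently being chosen, and nothing at $h$.

Conversely, consider a winning strategy graph with a single $h$-node. Every choice of $v,w,u$, in this order, yields a closed walk from that node. Let $d(v)$ and $c(v,w,u)$ be the colors picked on it. Concatenating two such walks with the same $u$ shows, by (a), that $c$ depends only on $u$. By (b), $c(u)=d(u)$. By (c), $c(u)\ne d(v)$ for every edge $(u,v)$. So $c$ is a 3-coloring. ∎

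*Proof of Theorem 2.* Let $\mathcal G$ be the game of Lemma 9, with $y=y_1$, or the game of Lemma 10. Let $n_0$ be its number of vertices. By adding unused variables, we may assume that $n_0$ exceeds any given constant. Fix an integer $c\ge2/\varepsilon$, put $t=n_0^c$, and output $\mathcal G^t$ and $y$. This game has $n=n_0^{c+1}$ vertices, so
$$n^\varepsilon\ge n_0^2\qquad\text{and}\qquad n^{1-\varepsilon}\le n_0^{c-1}.$$
By Lemma 8, Player 0 wins from $y$.

For the first statement, take $C$ and $\kappa$ from Lemma 5, and put $k=t\,n_02^{n_0}\kappa^t$. If $\tau(C)\le\kappa$, then Lemma 8 applied to $S_C$ gives $\mathrm{mem}(\mathcal G^t,y)\le k$. Otherwise,
$$\mathrm{mem}(\mathcal G^t,y)\ \ge\ (1+\gamma)^t\kappa^t\ =\ \frac{(1+\gamma)^{n_0^c}}{n_0^{c+1}\,2^{n_0}}\cdot k\ \ge\ 2^{n^{1-\varepsilon}}\cdot k .$$

For the second statement, a 3-colorable graph gives $\mathrm{mem}(\mathcal G^t,y)\le t\,n_02^{n_0}\le2^{n^\varepsilon}$. Any other graph gives $\mathrm{mem}(\mathcal G^t,y)\ge2^t\ge2^{n^{1-\varepsilon}}$. ∎

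The size of a computed strategy would distinguish the two cases of Theorem 2. This yields the barrier announced in the introduction.

**Corollary 1.** *Unless EXPTIME = NEXPTIME, no exponential-time algorithm computes*

1. *winning strategies for Streett games whose size is within a factor of $2^{n^{1-\varepsilon}}$ of the optimum, for any fixed $\varepsilon>0$; or*
2. *winning strategies for Emerson-Lei games whose size is polynomial in $n$ and the optimum.*

*For polynomial-time algorithms that only estimate the optimum, the same holds unconditionally.*

## 6 Trading Memory for Scores

The results so far limit all exponential-time methods under a complexity assumption. For methods based on scores, we now give an unconditional limit.

The *score* of a set $F$ after a play prefix $w$ is the largest $k$ such that $w$ ends with $k$ consecutive blocks, each of which visits exactly the vertices of $F$ [8, 15]. A strategy *bounds the scores by* $s$ if no consistent play prefix gives a set in $\mathcal F_1$ a score above $s$. On her winning region, Player 0 has a finite-state strategy that bounds the scores by 2 [8, 16].

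The conjecture of [16, Section 7] states that some winning strategy of minimal size also attains the least possible bound on the scores. The following theorem refutes it.

**Theorem 3.** *For all $t,D\ge1$, there is a Muller game with $n=t(D+1)$ vertices and a vertex $v_1$ with the following properties.*

1. *Player 0 has a strategy of size $D$ that is winning from every vertex.*
2. *For every $s\geq 0$, each strategy that bounds the scores by $s$ from $v_1$ has size at least $2^{t\left(D/(2s+2)-\log_2(2D)\right)}$.*

For $D\ge4(s+1)\log_2(2D)$, the lower bound is at least $2^{n/(8s+8)}$. So no constant bound on the scores is compatible with small memory.

*Proof.* Player 0 owns $v_1,\dots,v_t$. Player 1 owns the *doors* $d_{j,c}$ for $1\le j\le t$ and $1\le c\le D$, where $j$ is the *position* of the door. For all $j,c,c'$, there are edges
$$v_j\to d_{j,c},\qquad d_{j,c}\to d_{j,c'},\qquad d_{j,c}\to v_{j+1},$$
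where $v_{t+1}=v_1$. The winning sets are $V$ and all non-empty sets of doors at a single position.

To win, Player 0 keeps a counter $c$ that cycles through $1,\dots,D$ and advances on each visit to $v_1$. At $v_j$, she moves to $d_{j,c}$. A play either stays at one position or visits every vertex infinitely often.

The lower bound is a cut-and-paste argument, as for set disjointness in communication complexity. Fix a strategy with state set $M$ that bounds the scores by $s$, and let $R=2s+2$.

For a set $A$ of doors, an *$A$-lap* is a passage from $v_1$ back to $v_1$ in which Player 1 behaves as follows. After Player 0 has picked a door at position $j$, he visits the doors of $A$ at position $j$ in increasing order and then moves to $v_{j+1}$. Such a lap is determined by $A$ and the memory state at its start.

Let $w_A$ be the consistent play prefix of $R$ laps whose odd laps are $A$-laps and whose even laps are $\overline A$-laps. Here, $\overline A$ is the set of doors outside $A$. The *signature* of $A$ records

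- the memory state at the start of each lap of $w_A$;
- the $Rt$ doors picked by Player 0, in order;
- for each of these doors, whether it belongs to $A$.

There are at most $|M|^R(2D)^{Rt}$ signatures.

Suppose that two different sets $A$ and $B$ have the same signature. By symmetry, assume that $X=B\setminus A$ is non-empty. Let Player 1 alternate between $A$-laps and $\overline B$-laps. By induction, each of the first $R$ laps starts in the state recorded in the signature. It therefore coincides with the corresponding lap of $w_A$ or $w_B$.

Each door picked by Player 0 in these laps belongs to both $A$ and $B$ or to neither, so it is not in $X$. In two consecutive laps, Player 1 adds the doors of $A\cup\overline B=\overline X$. Hence, each of the $s+1$ pairs of laps visits exactly $F=V\setminus X$. This is a loop that contains $v_1$ and differs from $V$. So $F\in\mathcal F_1$ reaches score $s+1$, a contradiction.

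Thus all $2^{Dt}$ sets of doors have different signatures, and $|M|^R(2D)^{Rt}\ge2^{Dt}$. ∎

Taking $s=2$ and $D=40$, we have $40/6-\log_2 80>1/3$.

**Corollary 2.** *For every $t$, there is a Muller game with $41t$ vertices that Player 0 wins with 40 memory states, while every strategy that bounds the scores by 2 has size at least $2^{t/3}$.*

The least possible bound on the scores is at most 2, so the conjecture fails for all $t\ge16$. Moreover, the antichain-based strategies of [16] bound the scores by 2. On these games, they are exponentially larger than necessary, whichever strategy for the safety game is used to select the antichain.

## 7 Conclusion

We have shown that finding the optimal memory of a Muller game is NEXPTIME-complete, even when finding the winner takes polynomial time. For Streett and Emerson-Lei games, the optimum is equally hard to approximate within almost exponential factors. The memory of a winning condition can be read off its Zielonka tree. For the memory of a game, no formula that can be evaluated in exponential time exists, unless EXPTIME = NEXPTIME. Finally, small scores can cost exponentially more memory than winning alone.

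Two questions remain open. First, we do not obtain an exponential approximation gap for explicit games. The audit needs a memory bound at many vertices, so nesting it repeatedly does not preserve polynomial size. Second, we do not know whether the gap between $2^{n^\varepsilon}$ and $2^{n^{1-\varepsilon}}$ is already NEXPTIME-hard for Streett games.
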